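# Complex polynomials deviating least from zero in measure on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arestov and Mendelev found the least measure of the set $\{|f|\ge1\}$ for real trigonometric polynomials with leading harmonic $y\cos nt$. We solve the problem for an arbitrary complex leading harmonic $ae^{int}+be^{-int}$, giving the minimum and all extremal polynomials in terms of Jacobi elliptic functions. It follows that, among compact subsets of the circle of given measure, an arc has the smallest Chebyshev norm in every degree, with no restriction on zeros. We also prove a sharp distribution inequality that contains both the Arestov–Mendelev bound and the sharp Remez inequality of Tikhonov and Yuditskii.

## 1. Introduction

Let $\mathbb T$ be the unit circle, $|E|$ the length of $E\subset\mathbb T$, and $\mathcal P_m$ the space of complex polynomials of degree at most $m$. Throughout, $m\ge2$. For $P\in\mathcal P_m$, let $a(P)$ be the coefficient of $z^m$, possibly zero, and let $b(P)=P(0)$. Put
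$$
\mu(P)=|\{z\in\mathbb T:|P(z)|\ge1\}|,\qquad
\sigma_m(a,b)=\inf\{\mu(P):a(P)=a,\ b(P)=b\}.
$$
For $m=2n$, the function $e^{-int}P(e^{it})$ is the general complex trigonometric polynomial with leading harmonic $ae^{int}+be^{-int}$. We assume $|a|+|b|>1$, since otherwise $|az^m+b|\le1$ on $\mathbb T$.

### Known results

Arestov and Mendelev [1] proved that the least measure for real trigonometric polynomials with leading harmonic $y\cos nt$, $y>1$, is $4\arccos y^{-1/(2n)}$. They also solved the problem for polynomials with all zeros on $\mathbb T$, and deduced an analogue of Pólya's theorem for that class. In both settings $|a|=|b|$. By taking real parts, their theorem gives, for even $m$,
$$
\sigma_m(a,b)\ge4\arccos\,(|a|+|b|)^{-1/m}. \tag{1}
$$
Arestov later treated the segment and integral functionals [2, 3].

For a fixed arc, Chebyshev polynomials with unrestricted zeros were determined by Thiran and Detaille [4] and Schiefermayr [5]; weighted asymptotics are in [6]. Dubinin and Kalmykov [7] estimated $|ab|$ for polynomials bounded on a fixed union of arcs.

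Two related problems have been solved over all sets of given measure: the Remez problem, by Tikhonov and Yuditskii [8], and the $L^2$ concentration problem, by Abreu and Speckbacher [9]. Like [1], both proofs reduce to polynomials with all zeros on $\mathbb T$. No such polynomial competes in our problem when $|a|\ne|b|$.

To my knowledge, (1) was the best general bound for $|a|\ne|b|$. Likewise, for the least maximum norm $t_n(E)$ of a monic polynomial of degree $n$ on $E\subset\mathbb T$, the best general bound in terms of measure known to me was the classical one (see [10, Ch. 5]):
$$
t_n(E)\ge\operatorname{cap}(E)^n\ge\sin^n(|E|/4). \tag{2}
$$

### New results

Jacobi functions have modulus $k\in[0,1]$. As usual, $k'=\sqrt{1-k^2}$, $\operatorname{cd}=\operatorname{cn}/\operatorname{dn}$, and $K=K(k)$ is the complete elliptic integral, with $K(1)=\infty$. Call $(h,k)$ *admissible* if $0<h<\infty$ and $mh\le K$. Define
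$$
Y(h,k)=\frac{\operatorname{dn}^{m-2}h}{\prod_{l=1}^{m-1}\bigl(1-k^2\operatorname{sn}^2h\,\operatorname{cd}^2(lh)\bigr)},\qquad
D(h,k)=\frac{k'\,Y(h,k)}{\operatorname{dn}((m-1)h)}.
$$
For $0<s<2\pi$, let $I_s=\{e^{it}:s/2\le t\le2\pi-s/2\}$.

**Theorem 1.** *Let $a,b\in\mathbb C$, $y=|a|+|b|>1$ and $d=\bigl||a|-|b|\bigr|$. Exactly one admissible pair $(h,k)$ satisfies one of the conditions*

- (I) $D(h,k)=d$ *and* $Y(h,k)=y$;
- (II) $D(h,k)=d$, $Y(h,k)>y$ *and* $mh=K$.

*For this pair,*
$$
\sigma_m(a,b)=4\operatorname{am}(h,k).
$$
*With $s=\sigma_m(a,b)$, exactly one $P_0\in\mathcal P_m$ has $a(P_0)=|a|$, $b(P_0)=|b|$ and $|P_0|\le1$ on $I_s$. The extremal polynomials are precisely those $\epsilon P_0(\eta z)$, $|\epsilon|=|\eta|=1$, whose end coefficients are $a,b$.*

A product formula for $P_0$ is given in §5.4. The case $d=0$ corresponds to $k=1$, where $Y=\sec^m(s/4)$. This is the Arestov–Mendelev theorem. For every $d>0$, inequality (1) is strict. For example, as $b\downarrow1$ we have $\sigma_m(0,b)\to2\pi/m$, whereas the right side of (1) tends to $0$.

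**Corollary 2 (Pólya's theorem on the circle).** *Let $E\subset\mathbb T$ be compact with $|E|=2\pi-s$, $0<s<2\pi$. Then $t_n(E)\ge t_n(I_s)$ for every $n\ge1$. If $s\le2\pi/(n+1)$, both sides equal $1$. Otherwise equality holds only when $E$ is an arc.*

By the asymptotics in [4], this improves (2) by a factor tending to $1+\sin(s/4)$.

**Theorem 3.** *Let $P\in\mathcal P_m$ satisfy $|\{z\in\mathbb T:|P|>1\}|\le s<2\pi$, and let $T_m$ be the classical Chebyshev polynomial. For every $x\ge1$,*
$$
|\{z\in\mathbb T:|P(z)|>x\}|\le
\Bigl|\Bigl\{t\in[-\pi,\pi]:\Bigl|T_m\Bigl(\frac{\cos(t/2)}{\cos(s/4)}\Bigr)\Bigr|>x\Bigr\}\Bigr|.
$$
*Equality holds for all $x\ge1$ when $P(e^{it})=e^{imt/2}T_m(\cos(t/2)/\cos(s/4))$.*

The single value $x=T_m(\sec(s/4))$ gives the inequality of [8]. Integrating over $x$ gives the bound of [1]; see §6.

### Method

We map the set where $|P|\le1$ onto an arc by a Blaschke product and average over its fibres. The map comes from the Herglotz integral of an indicator function, a classical device associated with the Stein–Weiss formula. The average is Aleksandrov's operator [11, Ch. 9].

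Averaging preserves $b(P)$ but shrinks $a(P)$. The main new step, in §4, recovers this loss by averaging a different function. In §5 we use a Schur–Potapov type factorization, also familiar from quantum signal processing [12].

## 2. Polynomials bounded on an arc

Write $P^*(z)=z^m\overline{P(1/\bar z)}$, $\|P\|_s=\max_{I_s}|P|$, and
$$
\Delta(z)=1-2z\cos(s/2)+z^2.
$$
The norms $\|\cdot\|_s$ depend continuously on $s$. Replacing the coefficients of $P$ by their real parts does not increase $\|P\|_s$. We call $P$ *real* if its coefficients are real.

The set
$$
\mathcal C_s=\{(b(P)+a(P),\ b(P)-a(P)):P\text{ real},\ \|P\|_s\le1\}
$$
is compact and convex, and contains $(1,1)$. The substitutions $P\mapsto-P$ and $P\mapsto P^*$ show that it is symmetric in both axes.

For $-1\le\beta\le1$, let $M_s(\beta)$ be the norm of $\Lambda_\beta(P)=b(P)+\beta a(P)$ on $(\mathcal P_m,\|\cdot\|_s)$. Then
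$$
M_s(\beta)=\max_{(y,d)\in\mathcal C_s}\Bigl(\frac{1+\beta}2y+\frac{1-\beta}2d\Bigr)\ge1.
$$
For $b\ge a\ge0$, put $N_s(a,b)=\min\{\|P\|_s:a(P)=a,\ b(P)=b\}$. This is the Minkowski functional of $\mathcal C_s$ at $(b+a,b-a)$. By convexity and symmetry,
$$
N_s(a,b)=\max_{-1\le\beta\le1}\frac{b+\beta a}{M_s(\beta)}. \tag{3}
$$

We will repeatedly count zeros of $1-|P|^2$ on $\mathbb T$. Unless $P$ is a unimodular monomial, there are at most $2\deg P$, counted with multiplicity. Zeros interior to an arc on which $|P|\le1$ have even multiplicity.

**Lemma 4.** *Let $W>0$ be continuous on $I_s$, and let $Q\in\mathcal P_m$ satisfy $|Q|\le W$ there. If equality holds at no more than $m-1$ points, some $\widetilde Q\in\mathcal P_m$ with the same two end coefficients satisfies $|\widetilde Q|<W$ on $I_s$. If equality holds at no more than $m$ points, there is such a $\widetilde Q$ with the same constant term.*

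*Proof.* Interpolate $Q$ at these points by $R\in z\mathcal P_{m-2}$, respectively $R\in z\mathcal P_{m-1}$. Take $\widetilde Q=Q-\varepsilon R$ with small $\varepsilon>0$. ∎

**Lemma 5.** *Suppose $\|P\|_s\le1$ and $|P|\not\equiv1$. Suppose also that $Z=\{z\in I_s:|P(z)|=1\}$ has at least $m+1$ points and is invariant under conjugation. Then $Z$ has exactly $m+1$ points, and*
$$
PP^*-z^m=\Delta r^2 \tag{4}
$$
*for a real palindromic polynomial $r$ of degree $m-1$. In particular, $b(P)\overline{a(P)}=r(0)^2>0$.*

*Proof.* Counting zeros shows that $PP^*-z^m$ has simple zeros at the endpoints of $I_s$, double zeros at $m-1$ interior points $w_j$, and no others. The polynomial $r_0=\prod(1-z/w_j)$ is a product of factors $1+z$ and $1-2z\cos t+z^2$, so it is real and palindromic. Thus $PP^*-z^m=C\Delta r_0^2$, and
$$
|P(e^{it})|^2-1=2C(\cos t-\cos(s/2))\,|r_0(e^{it})|^2.
$$
The sign on $I_s$ forces $C>0$. ∎

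**Lemma 6.**

(a) *For $|\beta|<1$, exactly one $P_\beta$ satisfies $\|P_\beta\|_s=1$ and $\Lambda_\beta(P_\beta)=M_s(\beta)$. It is real. Either $P_\beta=1$, or $P_\beta$ satisfies the hypotheses of Lemma 5.*

(b) *If $0\le\beta\le1$, $Q\in\mathcal P_m$ and $|Q(z)|\le|1-\beta z|$ on $I_s$, then $|Q(0)|\le M_s(\beta)$.*

*Proof.* (a) By Hahn–Banach, $\Lambda_\beta$ is represented by a measure $\nu$ on $I_s$ of total variation $M_s(\beta)$. Its support has at least $m+1$ points. Otherwise $\Lambda_\beta$ would annihilate a polynomial of degree $m$ with all zeros on $\mathbb T$, whereas such a polynomial has $|a|=|b|\ne0$.

Every maximizer $P$ satisfies $P\,d\nu=d|\nu|$. Its values on $\operatorname{supp}\nu$ are therefore prescribed and unimodular. Hence it is unique, and consequently real. If $|P_\beta|\equiv1$, it is a monomial, and $M_s(\beta)\ge1$ forces $P_\beta=1$.

(b) The case $\beta=0$ is the definition. The case $\beta=1$ follows by continuity, since $1\notin I_s$. Let $0<\beta<1$, and first suppose $M_s(\beta)>1$.

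By (a), $\nu$ is supported on a conjugation-invariant set $Z\subset I_s$ of $m+1$ points. As in Lemma 5, both end coefficients of $\omega(z)=\prod_{w\in Z}(1-z/w)$ equal $1$. Since $\omega(1/\beta)\ne0$, we can choose $\tau$ with
$$
Q+\tau\omega=(1-\beta z)R,\qquad R\in\mathcal P_m.
$$
Comparing coefficients gives $\tau=-\beta a(R)$ and $Q(0)=\Lambda_\beta(R)$. Since $|R|\le1$ on $Z$, we get $|Q(0)|=|\int R\,d\nu|\le M_s(\beta)$.

Now suppose $M_s(\beta)=1$. The function $s'\mapsto M_{s'}(\beta)$ is continuous and nondecreasing. Testing on $1+z$ shows that it tends to infinity as $s'\to2\pi$. Let $s_0\ge s$ be the last point where it equals $1$. Apply the previous case on $I_{s'}\subset I_s$ and let $s'\downarrow s_0$. ∎

## 3. Mapping a set onto an arc

**Lemma 7.** *Let $E$ be a union of $q$ disjoint nondegenerate closed arcs, with $|E|=2\pi-s$ and $0<s<2\pi$. There is a Blaschke product $B$ of degree $q$ with $B(0)=0$ and $B^{-1}(I_s)=E$.*

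*Proof.* If the arcs run from $e^{iu_j}$ to $e^{iv_j}$, direct integration gives, for $|z|<1$,
$$
R_E(z):=\exp\Bigl(\frac i2\int_E\frac{\zeta+z}{\zeta-z}\,|d\zeta|\Bigr)
=e^{-i|E|/2}\prod_{j=1}^q\frac{e^{iv_j}-z}{e^{iu_j}-z}.
$$
The argument of $R_E$ is $\pi$ times the harmonic measure of $E$. So $R_E$ maps the disc into the upper half-plane, is negative on the interior of $E$, and is positive on $\mathbb T\setminus E$. Also $R_E(0)=e^{i|E|/2}$. In particular, $R_{I_s}$ is a Möbius map of the disc onto the half-plane, with the same value at $0$. Take $B=R_{I_s}^{-1}\circ R_E$. ∎

Let $\lambda$ be normalized length on $\mathbb T$, and define
$$
(\mathcal Af)(w)=\sum_{B(z)=w}\frac{f(z)}{|B'(z)|},\qquad w\in\mathbb T.
$$
A change of variables gives $\int(\mathcal Af)\,g\,d\lambda=\int f\,(g\circ B)\,d\lambda$. Thus the $l$-th Fourier coefficient of $\mathcal Az^j$, $j\ge0$, is $\int z^j\bar B^{\,l}d\lambda$. It vanishes for $l<0$ and for $l>j$. It equals $\delta_{j0}$ for $l=0$, and $\overline{B'(0)}^{\,j}$ for $l=j$. We obtain three properties.

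- $\mathcal A1=1$. Hence $\mathcal Af(w)$ is an average, with positive weights, over the $q$ preimages of $w$, and $B$ preserves $\lambda$.
- $\mathcal A$ does not increase the order of a trigonometric polynomial.
- $\mathcal A$ maps $\mathcal P_m$ into itself, with
$$
b(\mathcal AP)=b(P),\qquad a(\mathcal AP)=\overline{B'(0)}^{\,m}a(P). \tag{5}
$$

## 4. Reduction to an arc

**Proposition 8.** *Let $P\in\mathcal P_m$ have end coefficients $a,b$ with $|a|\le|b|$ and $b\ne0$. Suppose $|P|-1$ takes both signs on $\mathbb T$, and put $s=\mu(P)$. Then*
$$
N_s(|a|,|b|)\le1.
$$
*If equality holds, then for some unimodular $\epsilon,\eta$, the polynomial $\epsilon P(\eta z)$ has end coefficients $|a|,|b|$ and is bounded by $1$ on $I_s$.*

*Proof.* Let $E$ be the closure of $\{z\in\mathbb T:|P|<1\}$. It consists of $q$ arcs of total length $2\pi-s$. Take $B$ and $\mathcal A$ from §3. By (3), we must prove
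$$
|b|+\beta|a|\le M_s(\beta)\qquad(-1\le\beta\le1). \tag{6}
$$

**The case $\beta<0$.** We have $\|\mathcal AP\|_s\le1$. By (5) and Schwarz's lemma,
$$
M_s(\beta)\ge|\Lambda_\beta(\mathcal AP)|\ge|b|+\beta|a||B'(0)|^m\ge|b|+\beta|a|. \tag{7}
$$

**The case $\beta\ge0$.** Put $c=|1-\beta e^{is/2}|^2>0$, and define on $\mathbb T$
$$
H=|1-\beta B|^2-c\,(1-|P|^2).
$$
With $X=(1-\beta B)P$, we have
$$
H=|X|^2+2\beta\bigl(\cos(s/2)-\operatorname{Re}B\bigr)(1-|P|^2). \tag{8}
$$
Both brackets are nonnegative on $E$ and nonpositive off $E$. So the last term is nonnegative on all of $\mathbb T$.

Let $p(z)=\prod(1-\bar z_jz)$, where $z_j$ are the zeros of $B$. On $\mathbb T$ we have $B=\epsilon_0z^q\bar p/p$ with $|\epsilon_0|=1$. The last term of (8), multiplied by $|p|^2$, is a nonnegative trigonometric polynomial of order at most $m+q$. By the Fejér–Riesz theorem,
$$
H=|X|^2+|\Omega|^2,\qquad\Omega=S/p,\quad S\in\mathcal P_{m+q}.
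$$
Write $f^\#=z^mB\bar f$ on $\mathbb T$. Both $X^\#=(B-\beta)P^*$ and $\Omega^\#=\epsilon_0z^{m+q}\bar S/p$ extend analytically to the closed disc. Hence so does
$$
\mathbf X=\begin{pmatrix}X&\Omega\\-\Omega^\#&X^\#\end{pmatrix}.
$$
On $\mathbb T$ its rows are orthogonal and have squared length $H$, so its operator norm is $\sqrt H$. Moreover,
$$
\det\mathbf X=z^m(1-\beta B)(B-\beta)-cB\,(z^m-PP^*),
$$
because both sides equal $z^mBH$ on $\mathbb T$. This determinant vanishes at $0$.

The diagonal entries of $\mathbf X(0)$ are $b$ and $-\beta\bar a$. Therefore $|\Omega(0)\Omega^\#(0)|=\beta|ab|$. Since $\mathbf X(0)$ has rank one,
$$
\|\mathbf X(0)\|^2=|b|^2+\beta^2|a|^2+|\Omega(0)|^2+|\Omega^\#(0)|^2\ge(|b|+\beta|a|)^2.
$$
Subharmonicity of $\log\|\mathbf X\|$ now gives
$$
\int\log H\,d\lambda\ge2\log(|b|+\beta|a|). \tag{9}
$$

The average $\mathcal AH$ is a nonnegative trigonometric polynomial of order at most $m$. By Fejér–Riesz, there is $Q\in\mathcal P_m$, with no zeros in the open disc and $Q(0)>0$, such that
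$$
|Q(w)|^2=\mathcal AH(w)=|1-\beta w|^2-c\bigl(1-\mathcal A(|P|^2)(w)\bigr). \tag{10}
$$
In particular, $|Q(w)|\le|1-\beta w|$ on $I_s$. By concavity of the logarithm,
$$
2\log Q(0)=\int\log\mathcal AH\,d\lambda\ge\int\mathcal A(\log H)\,d\lambda=\int\log H\,d\lambda.
$$
Together with (9) and Lemma 6(b), this gives $|b|+\beta|a|\le Q(0)\le M_s(\beta)$. Thus (6) is proved.

**Equality.** Suppose equality holds in (6) for some $\beta$. We first show that $q=1$.

- If $\beta<0$ and $a\ne0$, then (7) gives $|B'(0)|=1$, so $q=1$.
- If $\beta<0$ and $a=0$, then (7) and Lemma 4 give $|\mathcal AP|=1$ at $m$ or more points of $I_s$. At all their preimages $|P|=1$. So $1-|P|^2$ has at least $q(2m-2)$ zeros with multiplicity. Since $\deg P\le m-1$, we get $q=1$.
- If $\beta\ge0$, then $Q(0)=M_s(\beta)$. By Lemmas 4 and 6(b), $|Q(w)|=|1-\beta w|$ at $m+1$ or more points of $I_s$. By (10), $|P|=1$ at all their preimages. This gives at least $2mq$ zeros, so $q=1$.

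Rotate the variable and multiply by a unimodular constant so that $E=I_s$ and $b>0$. Then $B(z)=z$. It remains to show that $a\ge0$.

For $\beta<0$, this follows from $b+\beta\operatorname{Re}a\le M_s(\beta)=b+\beta|a|$.

For $\beta\ge0$, the polynomial $\frac12\bigl(Q(z)+\overline{Q(\bar z)}\bigr)$ is also extremal in Lemma 6(b). Its modulus therefore equals $|1-\beta z|$ at $m+1$ or more points of $I_s$. At these points $Q(z)=\overline{Q(\bar z)}$, so $Q$ is real. By (10), $P$ satisfies the hypotheses of Lemma 5. Hence $a>0$. ∎

**Proposition 9.** *Let $b\ge a\ge0$ and $a+b>1$. Exactly one $s_*\in(0,2\pi)$ satisfies $N_{s_*}(a,b)=1$. We have $\sigma_m(a,b)=s_*$, and the extremal polynomials are as described in Theorem 1.*

*Proof.* The mean of a competing polynomial $P$ over the $m$-th roots of unity is $a+b$. Hence $\max_{\mathbb T}|P|\ge a+b>1$. The continuous nonincreasing function $s\mapsto N_s(a,b)$ therefore exceeds $1$ for small $s$. It tends to $0$ as $s\to2\pi$, because some competitor vanishes at $-1$. So $s_*$ exists.

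If a competitor has $\|P\|_s\le1$, then $1-|P|^2$ has at least two zeros outside the interior of $I_s$. For $s'>s$, it thus has at most $m-1$ distinct zeros in $I_{s'}$. Lemma 4 gives $N_{s'}(a,b)<1$. So $s_*$ is unique.

Let $P_0$ attain $N_{s_*}(a,b)$. By Lemma 4, the mean of any two such minimizers has modulus $1$ at $m$ or more points of $I_{s_*}$. The two minimizers agree at these points, and their difference lies in $z\mathcal P_{m-2}$. Hence $P_0$ is unique.

Clearly $\mu(P_0)\le s_*$. For every competitor with $\mu(P)<2\pi$, Proposition 8 gives $N_{\mu(P)}(a,b)\le1$, so $\mu(P)\ge s_*$. If $\mu(P)=s_*$, the equality statement gives $\epsilon P(\eta z)=P_0(z)$ for suitable unimodular $\epsilon,\eta$. ∎

Rotations, unimodular factors and $P\mapsto P^*$ reduce general $a,b$ to this case. To prove Theorem 1, it remains to find the boundary of $\mathcal C_s$.

## 5. The boundary of $\mathcal C_s$

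Fix $s$. Put $\kappa=\sin(s/4)$ and $\rho(\theta)=(1-\kappa^2\sin^22\theta)^{1/2}$.

### 5.1. Factorization

A matrix has *type $j$* if it has the form
$$
\begin{pmatrix}P&\Delta r^*\\r&P^*\end{pmatrix}
$$
with real $P\in\mathcal P_j$ and $r\in\mathcal P_{j-1}$. The stars are taken in degrees $j$ and $j-1$, and $r=0$ if $j=0$. Types add under multiplication.

The matrix
$$
V_\theta(z)=\frac1{\rho(\theta)}
\begin{pmatrix}\cos^2\theta+z\sin^2\theta&\Delta\sin\theta\cos\theta\\
\sin\theta\cos\theta&\sin^2\theta+z\cos^2\theta\end{pmatrix}
$$
has type $1$ and determinant $z$. Also $V_\theta(0)=v_\theta v_\theta^{\mathsf T}/\rho(\theta)$, where $v_\theta=(\cos\theta,\sin\theta)^{\mathsf T}$.

*Every matrix $U$ of type $j$ with determinant $z^j$ equals $\pm V_{\theta_j}\cdots V_{\theta_1}$.* This is clear for $j=0$. For $j\ge1$, choose $\theta$ so that the range of the singular matrix $U(0)$ lies in $\mathbb Rv_\theta$. Then $(\operatorname{adj}V_\theta)U$ has type $j+1$ and vanishes at $0$. Its quotient by $z$, which is $V_\theta^{-1}U$, has type $j-1$ and determinant $z^{j-1}$. The claim follows by induction.

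For $\boldsymbol\theta\in\mathbb R^m$, let $P_{\boldsymbol\theta}$ be the upper left entry of $U=V_{\theta_m}\cdots V_{\theta_1}$. The determinant identity gives
$$
|P_{\boldsymbol\theta}(e^{it})|^2-1=2(\cos t-\cos(s/2))\,|r(e^{it})|^2,
$$
so $\|P_{\boldsymbol\theta}\|_s\le1$. Furthermore,
$$
U(0)=\Pi\,v_{\theta_m}v_{\theta_1}^{\mathsf T},\qquad
\Pi=\frac{\prod_{j=1}^{m-1}\cos(\theta_{j+1}-\theta_j)}{\prod_{j=1}^m\rho(\theta_j)}.
$$
The diagonal entries give
$$
b(P_{\boldsymbol\theta})=\Pi\cos\theta_1\cos\theta_m,\qquad
a(P_{\boldsymbol\theta})=\Pi\sin\theta_1\sin\theta_m. \tag{11}
$$

Put $\Phi_\beta(\boldsymbol\theta)=\Lambda_\beta(P_{\boldsymbol\theta})$, so that $|\Phi_\beta|\le M_s(\beta)$. At a point of $[0,\pi/4]^m$ where $\Phi_\beta>0$, define $\theta_0,\theta_{m+1}\in[-\pi/4,\pi/4]$ by
$$
\tan\theta_0=\beta\tan\theta_m,\qquad\tan\theta_{m+1}=\beta\tan\theta_1. \tag{12}
$$
The equation $\nabla\log\Phi_\beta=0$ then reads
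$$
\tan(\theta_{j+1}-\theta_j)-\tan(\theta_j-\theta_{j-1})
=-\frac{2\kappa^2\sin2\theta_j\cos2\theta_j}{1-\kappa^2\sin^22\theta_j},\qquad1\le j\le m. \tag{13}
$$

We also need the implication
$$
M_s(\beta)=1\text{ for some }\beta\in[-1,1]\quad\Longrightarrow\quad s\le2\pi/m. \tag{14}
$$
Indeed, in this case $0$ maximizes $\Phi_\beta$. The quadratic part of $\Phi_\beta$ at $0$ is
$$
\sum_{j<m}\theta_j\theta_{j+1}+\beta\theta_1\theta_m-\cos(s/2)\sum_j\theta_j^2.
$$
At $\theta_j=\sin((j-\frac12)\pi/m)$, this form equals
$$
\bigl(\cos(\pi/m)-\cos(s/2)\bigr)\sum_j\theta_j^2+(1+\beta)\theta_1\theta_m.
$$
It must be nonpositive, which proves (14).

### 5.2. Elliptic solutions

For $k\in[0,1]$, define $h$ by $\operatorname{am}(h,k)=s/4$, so that $\operatorname{sn}h=\kappa$. Consider
$$
\theta_j=\tfrac12\arcsin\bigl(k\operatorname{cd}((2j-m-1)h+\tau)\bigr),\qquad j\in\mathbb Z. \tag{15}
$$
We claim that this sequence solves (13) for every real $\tau$. For $k=1$ it is the constant solution $\pi/4$.

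For $k<1$, put $u_j=K+(2j-m-1)h+\tau$. Then $\sin2\theta_j=k\operatorname{sn}u_j$ and $\cos2\theta_j=\operatorname{dn}u_j$. With $\delta(u)=1-k^2\operatorname{sn}^2h\operatorname{sn}^2u$, the addition formulas give
$$
\tan(\theta_{j+1}-\theta_j)
=\frac{k(\operatorname{sn}u_{j+1}-\operatorname{sn}u_j)}{\operatorname{dn}u_{j+1}+\operatorname{dn}u_j}
=\frac{k\operatorname{sn}h}{\operatorname{dn}h}\operatorname{cn}(u_j+h)
$$
and
$$
\operatorname{cn}(u+h)-\operatorname{cn}(u-h)
=-\frac{2\operatorname{sn}u\operatorname{dn}u\operatorname{sn}h\operatorname{dn}h}{\delta(u)}.
$$
These identities prove (13). They also give
$$
\rho(\theta_j)^2=\delta(u_j),\qquad\cos(\theta_{j+1}-\theta_j)=\frac{\operatorname{dn}h}{\sqrt{\delta(u_j+h)}}.
$$

Take $\tau=0$ until §5.4. Then $\theta_{m+1-j}=\theta_j$, and
$$
\Pi=\operatorname{dn}^{m-1}h\prod_{|l|\le m-1}\delta(K+lh)^{-1/2}=Y(h,k),\qquad
\cos2\theta_1=\frac{k'}{\operatorname{dn}((m-1)h)}.
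$$
By (11), $P_{\boldsymbol\theta}$ represents the point
$$
\Gamma(k):=(Y(h,k),D(h,k))\in\mathcal C_s.
$$
This extends continuously to $\Gamma(1)=(\sec^m(s/4),0)$. The definition of $\Pi$ shows that
$$
Y(h,k)<\sec^m(s/4)\qquad(k<1). \tag{16}
$$
For $k<1$, another addition formula gives
$$
\sin2\theta_0+\sin2\theta_1=\frac{2k\operatorname{cn}h\operatorname{dn}h}{\delta(K-mh)}\operatorname{sn}(K-mh). \tag{17}
$$

Let $F$ be the incomplete elliptic integral. For $0<\psi<\pi/2$, the ratio $G_k(\psi)=F(\psi,k)/K(k)$ decreases strictly from $2\psi/\pi$ to $0$ as $k$ goes from $0$ to $1$. The monotonicity holds because $(1-k_1^2\sin^2t)/(1-k_2^2\sin^2t)$ increases on $(0,\pi/2)$ when $k_1<k_2$.

Since $h/K=G_k(s/4)$, the admissible moduli form an interval $[k_0,1]$. If $s\le2\pi/m$, then $k_0=0$. Otherwise $k_0>0$ and $mh=K$ at $k_0$. In either case, $mh=K$ can hold only at $k_0$.

For $k_0\le k<1$ we have $\sin2\theta_1=k\sin\psi$, where
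$$
G_k(\psi)=1-(m-1)G_k(s/4).
$$
The monotonicity of $G_k$ shows that $\psi$ increases with $k$. Hence $D/Y=\cos2\theta_1$ is strictly decreasing on $[k_0,1]$. In particular, $\Gamma$ is injective there.

### 5.3. Identification of the boundary

**Proposition 10.** *In the closed first quadrant, $\partial\mathcal C_s$ consists of the curve $\Gamma([k_0,1])$ and the horizontal segment joining $\Gamma(k_0)$ to the vertical axis.*

*Proof.* For $|\beta|<1$, let $\mathbf p(\beta)\in\mathcal C_s$ be the point represented by the maximizer $P_\beta$ of Lemma 6. By uniqueness, it depends continuously on $\beta$.

*Step 1: $\mathbf p(\beta)$ lies on the curve.* If $P_\beta=1$, then $k_0=0$ by (14), and $\mathbf p(\beta)=(1,1)=\Gamma(0)$.

Otherwise, (4) and §5.1 give $P_\beta=\pm P_{\boldsymbol\theta}$. Since $r=r^*$ and $r(0)\ne0$, the off-diagonal entries of $U(0)$ are equal and nonzero. As $V_\theta$ is $\pi$-periodic in $\theta$, we may therefore assume $\theta_1=\theta_m$, with $\sin2\theta_1\ne0$.

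Replace each $\theta_j$ by its distance to $\frac\pi2\mathbb Z$. This replaces $(\cos\theta_j,\sin\theta_j)$ by the decreasing rearrangement of their absolute values. It preserves $\rho(\theta_j)$. It does not decrease $|\cos(\theta_{j+1}-\theta_j)|$ or $|\cos^2\theta_1+\beta\sin^2\theta_1|$, and it makes these factors positive. The new point thus maximizes $\Phi_\beta$ on $\mathbb R^m$. By uniqueness,
$$
P_\beta=P_{\boldsymbol\theta},\qquad\boldsymbol\theta\in[0,\pi/4]^m,\qquad\theta_1=\theta_m>0.
$$
Equations (12) and (13) hold, with $\theta_0=\theta_{m+1}$ and $|\theta_0|<\theta_1$.

Two consecutive terms determine a solution of (13) whose successive differences lie in $(-\pi/2,\pi/2)$. Comparing the sequence with its reversal gives $\theta_{m+1-j}=\theta_j$. By (13), such a symmetric solution is determined by its middle value.

For (15), the middle value of $\sin2\theta_j$ is $k$ if $m$ is odd, and $k\sqrt{1-\kappa^2}/\sqrt{1-k^2\kappa^2}$ if $m$ is even. Each expression ranges over $[0,1]$. So our sequence coincides with (15) for some $k$, and $|\theta_0|<\theta_1$ gives $0<k<1$.

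The function $\operatorname{cd}$ is negative on $(K,3K)$, and the step $2h$ is less than $2K$. Since $\theta_1,\dots,\theta_m\ge0$, we obtain $(m-1)h\le K$, and thus $mh<2K$. Now $\theta_0+\theta_1>0$ and (17) give $mh<K$. Therefore $\mathbf p(\beta)=\Gamma(k(\beta))$ with $k(\beta)\in[k_0,1]$.

*Step 2: the whole curve lies on the boundary.* The function $k(\beta)$ is continuous, because $\Gamma$ is continuous and injective on a compact interval. As $\beta\to1$, the first coordinate of $\mathbf p(\beta)$ tends to its maximum over $\mathcal C_s$. By (16), $k(\beta)\to1$.

Let $k_*$ be a limit point of $k(\beta)$ as $\beta\to-1$. If $k_*=0$, then $k_*=k_0$. If $k_*>0$, passing to the limit in (12) gives $\theta_0=-\theta_1$. Then $k_*<1$, and (17) gives $mh=K$. Again $k_*=k_0$.

Thus the closure of $\{\mathbf p(\beta):|\beta|<1\}$ is $\Gamma([k_0,1])$.

*Step 3: the remaining boundary points.* Any other boundary point $(y,d)$ in the quadrant maximizes one of the two coordinates. If it maximizes the second, then every $\mathbf p(\beta)$ has first coordinate at least $y$. Letting $\beta\to-1$ places $(y,d)$ on the stated segment. That whole segment lies on the boundary, by symmetry and convexity. If $(y,d)$ maximizes the first coordinate, the same argument with $\beta\to1$ gives $(y,d)=\Gamma(1)$. ∎

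### 5.4. Proof of Theorem 1

By Proposition 9, $\sigma_m(a,b)$ is the unique $s$ with $(y,d)\in\partial\mathcal C_s$. By Proposition 10, this membership is equivalent to (I) or (II) for an admissible pair with $4\operatorname{am}(h,k)=s$. Here we use $y>1$: if $k_0=0$, the horizontal segment has first coordinate at most $1$ and does not contribute.

The modulus is unique because $D/Y$ is strictly decreasing on $[k_0,1]$, while in case (II) the ratio $d/y$ exceeds all its values. Proposition 9 gives the statement about extremal polynomials. ∎

**Formula for $P_0$.** Suppose $|b|\ge|a|$; otherwise apply $*$. Then $P_0$ is the upper left entry of
$$
V_{\theta_m}\cdots V_{\theta_1},
$$
with $\theta_j$ given by (15). In case (I), take $\tau=0$.

In case (II), we have $\theta_{j+m}=-\theta_j$. So for every $\tau\in[0,h]$, the sequence satisfies (12) and (13) with $\beta=-1$. These points form a curve of critical points of $\Phi_{-1}$. Hence $b(P_{\boldsymbol\theta})-a(P_{\boldsymbol\theta})$ is constantly $d$. The sum $b(P_{\boldsymbol\theta})+a(P_{\boldsymbol\theta})$ equals $Y$ at $\tau=0$, and equals $d$ at $\tau=h$, where $\theta_m=0$. Choose $\tau$ so that this sum equals $y$.

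## 6. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** Take $m=n+1$. Reversing polynomials in degree $n$ shows that $t_n(I_s)=N_s(0,1)$. Since $D\le Y$, Proposition 10 gives
$$
1/t_n(I_s)=D(h,k_0)=M_s(-1),\qquad\text{where }\operatorname{am}(h,k_0)=s/4.
$$
This equals $1$ for $s\le2\pi/m$, and exceeds $1$ otherwise by (14).

Always $0<t_n(E)\le1$. If $t_n(E)=1$, there is nothing more to prove. Otherwise, reverse a minimal monic polynomial for $E$ and divide by $t_n(E)$. This gives $P\in\mathcal P_m$ with $a(P)=0$, $b=b(P)=1/t_n(E)>1$, and $|P|\le1$ on $E$. Thus $\sigma_m(0,b)\le\mu(P)\le s$. Proposition 9 gives $N_s(0,b)\le1$, which is the required inequality.

In the case of equality, $s=\sigma_m(0,b)$, so $P$ is a rotation of $P_0$. By Lemma 4, $|P_0|=1$ at $m$ or more points of $I_s$. Since $\deg P_0\le m-1$, these exhaust the zeros of $1-|P_0|^2$. Hence $|P_0|>1$ on $\mathbb T\setminus I_s$. So $E$ is a closed subset of full measure in an arc, and equals that arc. ∎

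**Proof of Theorem 3.** The claim is trivial if $|P|\le1$ on $\mathbb T$. Its right side is nondecreasing in $s$, so we may assume that $|P|-1$ takes both signs and $s=\mu(P)$. Take $E$ and $B$ as in Proposition 8.

Let $g(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|\ge0$ be the Green function of the complement of $[-1,1]$, extended by zero on the interval. For $|\epsilon|=1$, put
$$
f(z)=\frac{(\epsilon P(z)+\bar\epsilon P^*(z))^2}{2z^m}-1,\qquad
u(w)=\frac{w+2+w^{-1}}{2\cos^2(s/4)}-1.
$$
On $\mathbb T$ we have $f=2\bigl(\operatorname{Re}(\epsilon z^{-m/2}P)\bigr)^2-1$, so $f(E)\subset[-1,1]$. Also $u^{-1}([-1,1])=I_s$.

The function $g\circ f-m\,g\circ u\circ B$ is therefore subharmonic off $E$ and the finite set $B^{-1}(\{0,\infty\})$. It tends to zero on $E$. It is bounded above near that finite set, because $f$ has poles only at $0$ and $\infty$, of order at most $m$, and $B$ fixes both points. By the maximum principle,
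$$
g(f(z))\le m\,g(u(B(z))).
$$

Let $z\in\mathbb T\setminus E$, and write $B(z)=e^{it}$ with $|t|<s/2$. Choose $\epsilon$ so that $f(z)=2|P(z)|^2-1$. Since $g(T_j(x))=j\,g(x)$ and $u(e^{it})=T_2(\cos(t/2)/\cos(s/4))$, we obtain
$$
|P(z)|\le T_m\Bigl(\frac{\cos(t/2)}{\cos(s/4)}\Bigr).
$$
The theorem follows because $B$ preserves length. ∎

**Remark.** To recover the bound of [1], let $f$ be a real trigonometric polynomial with leading harmonic $y\cos nt$, viewed as a Laurent polynomial, and let $s=|\{|f|>1\}|<2\pi$. The function $g(f(z))+n\log|z|$ is subharmonic in the disc and equals $\log y$ at $0$. Hence $\log y\le\int g(|f|)\,d\lambda$.

For $T_{2n}(\cos(t/2)/\cos(s/4))$, the corresponding function is harmonic, so the integral equals $\log\sec^{2n}(s/4)$. Theorem 3 now gives $y\le\sec^{2n}(s/4)$, that is, $s\ge4\arccos y^{-1/(2n)}$.

## References

1. V. V. Arestov, A. S. Mendelev, *Trigonometric polynomials deviating the least from zero in measure and related problems*, arXiv:0912.3670.
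2. V. V. Arestov, *Algebraic polynomials least deviating from zero in measure on a segment*, Ukr. Mat. Zh. 62:3 (2010), 291–300.
3. V. V. Arestov, *Sharp inequalities for trigonometric polynomials with respect to integral functionals*, Trudy Inst. Mat. Mekh. UrO RAN 16:4 (2010), 38–53.
4. J.-P. Thiran, C. Detaille, *Chebyshev polynomials on circular arcs in the complex plane*, in Progress in Approximation Theory, Academic Press, 1991.
5. K. Schiefermayr, *Chebyshev polynomials on circular arcs*, Acta Sci. Math. (Szeged) 85 (2019), 629–649.
6. J. S. Christiansen, B. Eichinger, O. Rubin, M. Zinchenko, *Weighted residual polynomials on a circular arc*, arXiv:2602.05428.
7. V. N. Dubinin, S. I. Kalmykov, *On polynomials with constraints on circular arcs*, J. Math. Sci. 184 (2012), 703–708.
8. S. Tikhonov, P. Yuditskii, *Sharp Remez inequality*, Constr. Approx. 52 (2020); arXiv:1809.09726.
9. L. D. Abreu, M. Speckbacher, *Optimal concentration in the Paley–Wiener space*, arXiv:2607.19192.
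10. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
11. J. A. Cima, A. L. Matheson, W. T. Ross, *The Cauchy Transform*, American Mathematical Society, 2006.
12. J. Haah, *Product decomposition of periodic functions in quantum signal processing*, Quantum 3 (2019), 190.
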